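\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathcal C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\toto}{\longrightarrow}
\newcommand{\vphi}{\varphi}
\newcommand{\KER}{\mathfrak{Ker}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}

\title[Crossed actions without Hopf monads]{Crossed actions of matched pairs without Hopf monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
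Let $(G,\Gamma)$ be a matched pair of finite groups and let $\C$ be a $(G,\Gamma)$-crossed tensor category. We give a short proof, from the definitions, of Natale's theorem that the equivariant objects of $\C$ form a tensor category $\C^{(G,\Gamma)}$. A single equation determines the equivariant structure of a right dual, and left duals are obtained by reversing arrows. We also obtain directly the perfect exact sequence $\Rep G\toto\C^{(G,\Gamma)}\toto\C$ and the braiding induced by a $(G,\Gamma)$-crossed braiding.
\end{abstract}

\maketitle

\section{Introduction}

Equivariantization produces a new tensor category from an action of a group by tensor autoequivalences. Natale \cite{N} extended it to \emph{crossed actions} of a matched pair of finite groups $(G,\Gamma)$, a setting that also covers the representation categories of abelian extensions of Hopf algebras. Here a tensor category $\C$ is graded by $\Gamma$, and $G$ acts by linear autoequivalences $\rho^g$ which respect tensor products only up to a twist:
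$$\rho^g(X\ot Y)\cong\rho^{s\rhd g}(X)\ot\rho^g(Y),\qquad X\in\C,\ Y\in\C_s.$$

\medbreak
The main theorem of that paper, \cite[Theorem 5.1]{N}, says that the equivariant objects still form a tensor category $\C^{(G,\Gamma)}$. Our purpose is to give a simpler proof of it; see Theorem \ref{main}. We also reprove the two theorems that accompany it, \cite[Theorems 6.1 and 7.5]{N}: there is a perfect exact sequence
$$\Rep G\toto\C^{(G,\Gamma)}\toto\C,$$
and a crossed braiding in $\C$ induces a braiding in $\C^{(G,\Gamma)}$. See Theorems \ref{exact} and \ref{braided}. As in \cite{N}, the category $\C$ need not be finite or semisimple, and the characteristic is arbitrary.

\medbreak
The proof in \cite{N} makes $\bigoplus_{g\in G}\rho^g$ into a bimonad and inverts its two fusion operators by means of two families of bijections of $G\times G$. The existence of duals is then taken from the theory of Hopf monads \cite{BV}, \cite{BLV}. The other two theorems rely in addition on the correspondence between normal Hopf monads and exact sequences \cite{BN}, on $R$-matrices of monads \cite{BV}, and on set-theoretical solutions of the Yang--Baxter equation \cite{LYZ}.

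We use none of these results. The twist falls only on the left tensor factor, so it disappears when that factor is an equivariant object $X$:
\begin{equation}\label{idea}
\rho^g(X\ot M)\cong X\ot\rho^g(M),\qquad M\in\C.
\end{equation}
Hence, if $\ev:X\ot D\to\uno$ is a duality in $\C$, the condition that $\ev$ be equivariant can be solved uniquely for the structure morphisms of $D$, with no reference to the grading. The dual on the other side needs no new computation. Reversing the arrows of $\C$ exchanges left and right duals, but leaves the twist on the left factor. The argument never sums over $G$, so Theorems \ref{main} and \ref{braided} hold for infinite groups as well, a possibility mentioned in the introduction of \cite{N}.

\medbreak
The closest earlier work is that of M\"uller, Pe\~na Pollastri and Plavnik \cite[Section 3]{MPP}, where the isomorphisms \eqref{idea} already occur. For a fusion category $\C$ in characteristic zero, they use them to identify Natale's category with a dual of the bicrossed product fusion category $\operatorname{Vec}_G\bowtie\C$, which they had constructed in an earlier paper. Here \eqref{idea} serves to construct $\C^{(G,\Gamma)}$ and its duals, with no bicrossed product or module category. Our formula for the dual is an instance of the transfer of structure from a functor to its adjoint \cite{K}. The proof of Theorem \ref{exact} adapts the usual arguments for equivariantizations (cf.\ \cite[Section 4.15]{EGNO}). The invertibility of the braiding is the known argument for lax braidings in a rigid category \cite{DPS}. All these arguments are written out below.

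\medbreak
Sections \ref{prels} and \ref{crossed} contain the definitions. The main theorem is proved in Section \ref{the-cat}. Section \ref{ppties} treats the exact sequence and Section \ref{braidings} the braiding.

\section{Preliminaries}\label{prels}

\subsection{Matched pairs of groups}
A \emph{matched pair} $(G,\Gamma)$ consists of two groups, a left action $\rhd$ of $\Gamma$ on the set $G$, and a right action $\lhd$ of $G$ on the set $\Gamma$, such that
\begin{equation}\label{matched}
s\rhd hg=(s\rhd h)((s\lhd h)\rhd g),\qquad st\lhd g=(s\lhd(t\rhd g))(t\lhd g),
\end{equation}
for $s,t\in\Gamma$ and $g,h\in G$. Taking $g=h=e$ gives $s\rhd e=e$.

\subsection{Tensor categories}
Fix an algebraically closed field $k$. By a \emph{tensor category} we mean a $k$-linear abelian rigid monoidal category with bilinear tensor product, finite dimensional Hom spaces, objects of finite length, and simple unit object $\uno$. Following \cite{N}, we take it to be strict.

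A \emph{right dual} of $X$ is an object $D$ with morphisms $\ev:X\ot D\to\uno$ and $\coev:\uno\to D\ot X$ such that
\begin{equation}\label{zigzag}
(\ev\ot\id_X)(\id_X\ot\coev)=\id_X,\qquad(\id_D\ot\ev)(\coev\ot\id_D)=\id_D.
\end{equation}
In this case the map
\begin{equation}\label{adj}
\Hom(M,D\ot N)\to\Hom(X\ot M,N),\qquad f\mapsto(\ev\ot\id_N)(\id_X\ot f),
\end{equation}
is bijective, with inverse $u\mapsto(\id_D\ot u)(\coev\ot\id_M)$. Reversing the arrows in this definition gives that of a \emph{left dual}. \emph{Rigid} means that every object has both.

\subsection{Exact sequences of tensor categories}
The following notions come from \cite{BN} and \cite[Section 2]{BN2}. An object is \emph{trivial} if it is isomorphic to some $\uno^n$. The functor $\Hom(\uno,-)$ is a tensor equivalence from trivial objects to finite dimensional vector spaces.

Let $F:\A\to\C$ be a \emph{tensor functor}, that is, a $k$-linear exact strong monoidal functor. It is \emph{dominant} if every object of $\C$ embeds in some $F(X)$. It is \emph{normal} if every $X$ has a subobject whose image under $F$ is the largest trivial subobject of $F(X)$. It is \emph{perfect} if it has an exact left adjoint. We write $\KER_F$ for the full subcategory of those $X$ with $F(X)$ trivial.

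A sequence of tensor functors $\A'\to\A\overset{F}\to\C$ is \emph{exact} if $F$ is dominant and normal and the first functor is an equivalence onto $\KER_F$. It is \emph{perfect} if $F$ is. Its \emph{induced Hopf algebra} is the coend of the fiber functor $\Hom_\C(\uno,F(-))$ on $\KER_F$. For a finite group $G$, the coend of the forgetful functor on the category $\Rep G$ of finite dimensional representations is the function algebra $k^G$.

\subsection{Group actions and equivariantization}\label{equiv}
A \emph{right action} of a group $G$ on a $k$-linear abelian category $\C$ is given by $k$-linear autoequivalences $\rho^g$ and natural isomorphisms $\rho_2^{g,h}:\rho^g\rho^h\to\rho^{hg}$ and $\rho_0:\id_\C\to\rho^e$ with
\begin{equation}\label{action}
\rho_2^{hg,l}\,\rho_2^{g,h}=\rho_2^{g,lh}\,\rho^g(\rho_2^{h,l}),\qquad
\rho_2^{g,e}\,\rho^g(\rho_0)=\id=\rho_2^{e,g}\,\rho_0.
\end{equation}
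We omit the subscripts of natural transformations when the context determines them. For $f:\rho^g(N)\to P$ and $f':\rho^h(M)\to N$, put
$$f\bullet f'=f\,\rho^g(f')\,(\rho_2^{g,h})^{-1}:\rho^{hg}(M)\to P.$$

An \emph{equivariant object} is an object $X$ together with morphisms $r^g=r_X^g:\rho^g(X)\to X$, $g\in G$, such that
\begin{equation}\label{cocycle}
r^g\bullet r^h=r^{hg},\qquad r^e\rho_0=\id_X.
\end{equation}
The $r^g$ are then isomorphisms. Indeed, $r^g\rho^g(r^{g^{-1}})=r^e\rho_2^{g,g^{-1}}$ is invertible, so that $r^g$ is epic and $r^{g^{-1}}$ is monic for every $g$. A morphism $w:X\to Y$ between equivariant objects is \emph{equivariant} if $w\,r_X^g=r_Y^g\,\rho^g(w)$ for all $g$.

This defines a category $\C^G$ and a faithful forgetful functor $F:\C^G\to\C$ which reflects isomorphisms. Since each $\rho^g$ is exact, direct sums, kernels and cokernels inherit equivariant structures. Thus $\C^G$ is $k$-linear abelian, and a sequence in $\C^G$ is exact if and only if it is exact in $\C$.

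\section{$(G,\Gamma)$-crossed actions on tensor categories}\label{crossed}

Let $(G,\Gamma)$ be a matched pair and let $\C$ be a tensor category. A \emph{$\Gamma$-grading} is a decomposition of abelian categories $\C=\bigoplus_{s\in\Gamma}\C_s$ with $\C_s\ot\C_t\subseteq\C_{st}$. Each object is thus a finite direct sum $X=\bigoplus_sX_s$ with $X_s\in\C_s$. The unit object is simple, hence homogeneous, and $\uno\ot\uno=\uno$ forces $\uno\in\C_e$.

\begin{definition}[{\cite[Definition 4.1]{N}}]\label{def-crossed}
The category $\C$ is \emph{$(G,\Gamma)$-crossed} if it carries a $\Gamma$-grading, a right action $\rho$ of $G$ with $\rho^g(\C_s)=\C_{s\lhd g}$, isomorphisms $\gamma_0^g:\rho^g(\uno)\to\uno$, and natural isomorphisms
$$\gamma^g_{X,Y}:\rho^g(X\ot Y)\to\rho^{s\rhd g}(X)\ot\rho^g(Y),\qquad X\in\C,\ Y\in\C_s,$$
such that, for all $g,h\in G$, $X\in\C$, $Y\in\C_s$ and $Z\in\C_t$,
\begin{gather*}
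(\gamma^{t\rhd g}_{X,Y}\ot\id)\,\gamma^g_{X\ot Y,Z}=(\id\ot\gamma^g_{Y,Z})\,\gamma^g_{X,Y\ot Z},\tag{a}\\
(\id\ot\gamma_0^g)\,\gamma^g_{X,\uno}=\id,\qquad(\gamma_0^{s\rhd g}\ot\id)\,\gamma^g_{\uno,Y}=\id,\tag{b}\\
\gamma^{hg}_{X,Y}\,\rho_2^{g,h}=(\rho_2^{(s\lhd h)\rhd g,\,s\rhd h}\ot\rho_2^{g,h})\,\gamma^g_{\rho^{s\rhd h}(X),\rho^h(Y)}\,\rho^g(\gamma^h_{X,Y}),\tag{c}\\
\gamma_0^{hg}\,\rho_2^{g,h}=\gamma_0^g\,\rho^g(\gamma_0^h),\tag{d}\\
\gamma^e_{X,Y}\,\rho_0=\rho_0\ot\rho_0,\qquad\gamma_0^e\,\rho_0=\id_\uno.\tag{e}
\end{gather*}
\end{definition}

\begin{remark}
In (b) we have written the exponent $s\rhd g$ required by the target of $\gamma^g_{\uno,Y}$, as in \cite[Definition 2.5]{O}. The preprint version of \cite{N} prints $g$ in that place.
\end{remark}

\section{The category $\C^{(G,\Gamma)}$}\label{the-cat}

Let $\C$ be a $(G,\Gamma)$-crossed tensor category. Given $X\in\C^G$ and any morphism $f:\rho^g(M)\to N$ of $\C$, define $X*f:\rho^g(X\ot M)\to X\ot N$ by
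\begin{equation}\label{star}
X*f=(r_X^{s\rhd g}\ot f)\,\gamma^g_{X,M_s}\qquad\text{on the summand }\rho^g(X\ot M_s).
\end{equation}
Here and below, the restriction of a morphism to a summand keeps its name. Note that $X*f=(\id_X\ot f)\,\theta$, where
\begin{equation}\label{theta}
\theta=\bigoplus_s\,(r_X^{s\rhd g}\ot\id)\,\gamma^g_{X,M_s}:\rho^g(X\ot M)\to X\ot\rho^g(M)
\end{equation}
is an isomorphism, natural in $M\in\C$ and in $X\in\C^G$.

\begin{lemma}\label{key}
Let $X\in\C^G$. Whenever the expressions are defined, we have:
\begin{enumerate}
\item[(i)] $X*(u\,f\,\rho^g(v))=(\id_X\ot u)\,(X*f)\,\rho^g(\id_X\ot v)$;
\item[(ii)] $X*(f\bullet f')=(X*f)\bullet(X*f')$;
\item[(iii)] $(X*f)\,\rho_0=\id_X\ot(f\rho_0)$, for $f:\rho^e(M)\to N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the naturality of $\theta$ in $M$. Part (iii) follows from (e), because $s\rhd e=e$ and $r_X^e\rho_0=\id_X$.

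For (ii), let $f:\rho^g(N)\to P$ and $f':\rho^h(M)\to N$. By (i) we may assume that $M\in\C_s$. Then $f'$ factors through $N_{s\lhd h}$, so by (i) again we may assume that $N\in\C_{s\lhd h}$. Put $h'=s\rhd h$ and $g'=(s\lhd h)\rhd g$. The naturality of $\gamma^g$, followed by (c), gives
\begin{align*}
(X*f)\,\rho^g(X*f')
&=(r_X^{g'}\ot f)\,\gamma^g_{X,N}\,\rho^g(r_X^{h'}\ot f')\,\rho^g(\gamma^h_{X,M})\\
&=\bigl(r_X^{g'}\rho^{g'}(r_X^{h'})\ot f\rho^g(f')\bigr)\,\gamma^g_{\rho^{h'}(X),\rho^h(M)}\,\rho^g(\gamma^h_{X,M})\\
&=\bigl((r_X^{g'}\bullet r_X^{h'})\ot(f\bullet f')\bigr)\,\gamma^{hg}_{X,M}\,\rho_2^{g,h}.
\end{align*}
This proves (ii), since $r_X^{g'}\bullet r_X^{h'}=r_X^{h'g'}=r_X^{s\rhd hg}$ by \eqref{cocycle} and \eqref{matched}.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.1]{N}}]\label{main}
The category $\C^G$ is a tensor category, denoted $\C^{(G,\Gamma)}$, when the tensor product and the unit object of $\C$ are given the equivariant structures
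$$r^g_{X\ot Y}=X*r_Y^g,\qquad r_\uno^g=\gamma_0^g.$$
The forgetful functor $F:\C^{(G,\Gamma)}\to\C$ is a strict tensor functor.
\end{theorem}

By \eqref{star}, the restriction of $r^g_{X\ot Y}$ to $\rho^g(X\ot Y_s)$ is $(r_X^{s\rhd g}\ot r_Y^g)\,\gamma^g_{X,Y_s}$. So this is exactly the tensor product of \cite{N}.

\begin{proof}
\emph{Step 1: the monoidal structure.} The object $X\ot Y$ satisfies \eqref{cocycle} by Lemma \ref{key} (ii) and (iii), and $\uno$ does by (d) and (e). Tensor products of equivariant morphisms are equivariant, by the naturality of $\theta$. On $\rho^g(X\ot Y_s\ot Z_t)$, the structure morphisms of $(X\ot Y)\ot Z$ and of $X\ot(Y\ot Z)$ are the two sides of (a) followed by $r_X^{st\rhd g}\ot r_Y^{t\rhd g}\ot r_Z^g$, so they agree. By (b), $r^g_{X\ot\uno}=r_X^g=r^g_{\uno\ot X}$.

Hence $\C^{(G,\Gamma)}$ is a strict monoidal category with bilinear tensor product, and $F$ is strict monoidal. As $F$ is faithful and exact, Hom spaces are finite dimensional, objects have finite length, and $\uno$ is simple. Only rigidity remains.

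\medbreak
\emph{Step 2: right duals.} Let $X\in\C^G$, and let $(D,\ev,\coev)$ be a right dual of $X$ in $\C$. By \eqref{adj} and the invertibility of \eqref{theta}, the maps
\begin{gather*}
\Phi:\Hom_\C(\rho^g(M),D\ot N)\to\Hom_\C(\rho^g(X\ot M),N),\\
\Phi(f)=(\ev\ot\id_N)\,(X*f),
\end{gather*}
are bijective. Taking $M=D$ and $N=\uno$, we define $r_D^g:\rho^g(D)\to D$ as the unique solution of
\begin{equation}\label{dual}
\ev\,(X*r_D^g)=\gamma_0^g\,\rho^g(\ev).
\end{equation}
Using Lemma \ref{key} (ii), then \eqref{dual} twice, and then (d), we get
\begin{align*}
\Phi(r_D^g\bullet r_D^h)
&=\ev\,(X*r_D^g)\,\rho^g(X*r_D^h)\,(\rho_2^{g,h})^{-1}\\
&=\gamma_0^g\,\rho^g(\gamma_0^h)\,\rho^g\rho^h(\ev)\,(\rho_2^{g,h})^{-1}
=\gamma_0^{hg}\,\rho^{hg}(\ev)=\Phi(r_D^{hg}).
\end{align*}
By Lemma \ref{key} (iii), \eqref{dual} and (e), we also have
$$\ev\,(\id_X\ot r_D^e\rho_0)=\gamma_0^e\,\rho^e(\ev)\,\rho_0=\ev,$$
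so $r_D^e\rho_0=\id_D$ by \eqref{adj}. Thus $D$ is an equivariant object, and \eqref{dual} says that $\ev$ is an equivariant morphism.

By Step 1, $\ev\ot\id_X$ is then equivariant too. Taking $M=\uno$ and $N=X$, Lemma \ref{key} (i) and \eqref{zigzag} yield
\begin{align*}
\Phi\bigl(r^g_{D\ot X}\,\rho^g(\coev)\bigr)
&=(\ev\ot\id_X)\,r^g_{X\ot D\ot X}\,\rho^g(\id_X\ot\coev)\\
&=r_X^g\,\rho^g\bigl((\ev\ot\id_X)(\id_X\ot\coev)\bigr)=r_X^g,\\
\Phi(\coev\,\gamma_0^g)
&=(\ev\ot\id_X)(\id_X\ot\coev)\,r^g_{X\ot\uno}=r_X^g.
\end{align*}
Since $\Phi$ is injective, $\coev$ is equivariant. Therefore $(D,\ev,\coev)$ is a right dual of $X$ in $\C^{(G,\Gamma)}$.

\medbreak
\emph{Step 3: left duals.} Let $\C^\circ$ be the tensor category obtained from $\C$ by reversing the arrows and keeping the order of the tensor product. Give it the same grading, the same functors $\rho^g$, and the inverses of $\rho_2$, $\rho_0$, $\gamma$ and $\gamma_0$. Conditions \eqref{action} and (a)--(e) are equalities of isomorphisms, and inverting them shows that $\C^\circ$ is $(G,\Gamma)$-crossed. Inverting \eqref{cocycle} and the formula for $r^g_{X\ot Y}$ shows likewise that $(X,r)\mapsto(X,r^{-1})$ is a strict monoidal isomorphism
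$$\bigl(\C^{(G,\Gamma)}\bigr)^\circ\cong(\C^\circ)^{(G,\Gamma)}.$$
The category on the right has right duals, by Step 2. This means that $\C^{(G,\Gamma)}$ has left duals.
\end{proof}

\section{The exact sequence}\label{ppties}

\begin{theorem}[{\cite[Theorem 6.1]{N}}]\label{exact}
Let $\C$ be a $(G,\Gamma)$-crossed tensor category, with $G$ finite. There is a perfect exact sequence of tensor categories
$$\Rep G\toto\C^{(G,\Gamma)}\overset{F}\toto\C,$$
and its induced Hopf algebra is isomorphic to $k^G$.
\end{theorem}

\begin{proof}
\emph{The functor $F$ is dominant and perfect.} For $M\in\C$, let $L(M)=\bigoplus_{h\in G}\rho^h(M)$, with $r^g$ given on $\rho^g\rho^h(M)$ by $\rho_2^{g,h}$. By \eqref{action} this is an equivariant object. It contains $M\cong\rho^e(M)$ as a summand in $\C$, so $F$ is dominant.

A morphism $(u_h)_{h\in G}:L(M)\to X$ is equivariant if and only if $u_{hg}\,\rho_2^{g,h}=r_X^g\,\rho^g(u_h)$ for all $g,h$. Setting $h=e$ forces $u_g=r_X^g\,\rho^g(f)$, where $f=u_e\rho_0$. Conversely, by \eqref{cocycle}, for any $f:M\to X$ in $\C$ this formula defines an equivariant morphism with $u_e\rho_0=f$. So $L$ is left adjoint to $F$. It is exact because each $\rho^h$ is.

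\medbreak
\emph{The functor $F$ is normal.} Let $X\in\C^G$, and let $X'$ be the sum of its trivial subobjects in $\C$. It is trivial, since $\uno$ is simple and $X$ has finite length. As $\rho^g(\uno)\cong\uno$, the image of $\rho^g(X')$ under $r_X^g$ is trivial, hence contained in $X'$. So $X'$ is an equivariant subobject of $X$.

\medbreak
\emph{The kernel of $F$.} Let $V\in\C$ be trivial. Since $\rho^g$ is $k$-linear and $\rho^g(\uno)\cong\uno$, giving a morphism $r^g:\rho^g(V)\to V$ amounts to giving the linear endomorphism
$$v\mapsto v\cdot g=r^g\,\rho^g(v)\,(\gamma_0^g)^{-1}$$
of $\Hom_\C(\uno,V)$. By (d) and (e),
$$(v\cdot h)\cdot g=(r^g\bullet r^h)\,\rho^{hg}(v)\,(\gamma_0^{hg})^{-1},\qquad v\cdot e=r^e\rho_0\,v.$$
Thus \eqref{cocycle} holds exactly when $gv=v\cdot g^{-1}$ defines a representation of $G$, and equivariant morphisms correspond to $G$-linear maps. Trivial objects have degree $e$, and $(\gamma_0^g\ot\gamma_0^g)\,\gamma^g_{\uno,\uno}=\gamma_0^g$ by (b). The naturality of $\gamma^g$ therefore gives $(v\ot w)\cdot g=(v\cdot g)\ot(w\cdot g)$.

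Hence $\Hom_\C(\uno,F(-))$ lifts to a tensor equivalence $\KER_F\to\Rep G$. Its quasi-inverse gives the exact sequence. Under this equivalence the fiber functor of $\KER_F$ becomes the forgetful functor of $\Rep G$, whose coend is $k^G$.
\end{proof}

\section{$(G,\Gamma)$-crossed braidings}\label{braidings}

Let $\C$ be a $(G,\Gamma)$-crossed tensor category. Consider group homomorphisms $\vphi,\psi:\Gamma\to G$, write $s\prec t=t^{-1}\rhd\vphi(s^{-1})\in G$, and suppose that, for all $s,t\in\Gamma$ and $g\in G$,
\begin{equation}\label{phipsi}
\begin{gathered}
(t^{-1}\lhd\vphi(s^{-1}))\,st=s\lhd\psi(t),\\
(t\rhd\psi(s))^{-1}=\psi(s^{-1}\lhd\vphi(t^{-1})),\qquad(s\prec t)^{-1}=\vphi(s\lhd\psi(t)),\\
\psi(t)\,g=(t\rhd g)\,\psi(t\lhd g),\qquad g\,\vphi(s\lhd g)^{-1}=\vphi(s^{-1})\,(s\rhd g).
\end{gathered}
\end{equation}

\begin{definition}[{\cite[Definition 7.1]{N}}]
A \emph{$(G,\Gamma)$-crossed braiding} consists of such a pair $\vphi,\psi$ and of natural isomorphisms
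$$c_{M,N}:M\ot N\to\rho^{s\prec t}(N)\ot\rho^{\psi(t)}(M),\qquad M\in\C_s,\ N\in\C_t,$$
such that, for all $g\in G$, $M\in\C_s$, $N\in\C_t$ and $P\in\C_u$,
\begin{gather}
(\rho_2\ot\rho_2)\,\gamma^g\,\rho^g(c_{M,N})=(\rho_2\ot\rho_2)\,c_{\rho^{t\rhd g}(M),\rho^g(N)}\,\gamma^g_{M,N},\label{c1}\\
(\id\ot\gamma^{\psi(u)}_{M,N})\,c_{M\ot N,P}=(\rho_2\ot\id\ot\id)(c\ot\id)(\id\ot c_{N,P}),\label{c2}\\
(\gamma^{s\prec tu}_{N,P}\ot\id)\,c_{M,N\ot P}=(\id\ot\id\ot\rho_2)(\id\ot c)(c_{M,N}\ot\id).\label{c3}
\end{gather}
\end{definition}

Relations \eqref{phipsi} ensure that $c$ respects degrees and that the two sides of each equation have the same target. We make no other use of them.

\begin{theorem}[{\cite[Theorem 7.5]{N}}]\label{braided}
Given a $(G,\Gamma)$-crossed braiding in $\C$, the morphisms $\sigma_{X,Y}:X\ot Y\to Y\ot X$ defined by
$$\sigma_{X,Y}=(r_Y^{s\prec t}\ot r_X^{\psi(t)})\,c_{X_s,Y_t}\qquad\text{on }X_s\ot Y_t$$
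form a braiding in $\C^{(G,\Gamma)}$.
\end{theorem}

\begin{proof}
Let $X,Y,Z\in\C^G$. Let $x:M\to X$, $y:N\to Y$ and $z:P\to Z$ be morphisms of $\C$ whose sources are homogeneous of degrees $s$, $t$ and $u$. Identities may be tested on such morphisms, since the inclusions of the homogeneous components are among them. Write $x^g=r_X^g\,\rho^g(x)$. By naturality, \eqref{cocycle} and the definitions of $r_{X\ot Y}$ and $\sigma$ give three rules:
\begin{gather*}
x^{hg}\rho_2^{g,h}=(x^h)^g,\qquad(x^{t\rhd g}\ot y^g)\,\gamma^g_{M,N}=(x\ot y)^g,\\
(y^{s\prec t}\ot x^{\psi(t)})\,c_{M,N}=\sigma_{X,Y}\,(x\ot y).
\end{gather*}
The last one shows that $\sigma$ is natural, since $(wx)^g=w\,x^g$ for equivariant $w$.

Compose \eqref{c1} with $y^p\ot x^q$, where $\rho^p(N)\ot\rho^q(M)$ is its target. By the rules, its two sides become
\begin{align*}
(y^{s\prec t}\ot x^{\psi(t)})^g\,\rho^g(c_{M,N})&=r^g_{Y\ot X}\,\rho^g(\sigma_{X,Y})\,\rho^g(x\ot y),\\
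\sigma_{X,Y}\,(x^{t\rhd g}\ot y^g)\,\gamma^g_{M,N}&=\sigma_{X,Y}\,r^g_{X\ot Y}\,\rho^g(x\ot y).
\end{align*}
So $\sigma_{X,Y}$ is equivariant. Next compose \eqref{c2} with $z^{st\prec u}\ot x^{t\rhd\psi(u)}\ot y^{\psi(u)}$, and \eqref{c3} with $y^{s\prec t}\ot z^{s\prec tu}\ot x^{\psi(tu)}$. The rules give
\begin{align*}
\sigma_{X\ot Y,Z}\,(x\ot y\ot z)
&=(\sigma_{X,Z}\ot\id)(x\ot z^{t\prec u}\ot y^{\psi(u)})(\id\ot c_{N,P})\\
&=(\sigma_{X,Z}\ot\id)(\id\ot\sigma_{Y,Z})(x\ot y\ot z),\\
\sigma_{X,Y\ot Z}\,(x\ot y\ot z)
&=(\id\ot\sigma_{X,Z})(y^{s\prec t}\ot x^{\psi(t)}\ot z)(c_{M,N}\ot\id)\\
&=(\id\ot\sigma_{X,Z})(\sigma_{X,Y}\ot\id)(x\ot y\ot z).
\end{align*}
These are the two hexagon identities.

\medbreak
It remains to invert $\sigma$. The morphism $\sigma_{X,\uno}$ is a direct sum of automorphisms of the $X_s$, because $\psi(e)=e$. It is idempotent by the second hexagon, so it is the identity. Let $(D,\ev,\coev)$ be a right dual of $Y$ in $\C^{(G,\Gamma)}$, and put
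$$\tau=(\ev\ot\id_{X\ot Y})(\id_Y\ot\sigma_{X,D}\ot\id_Y)(\id_{Y\ot X}\ot\coev):Y\ot X\to X\ot Y.$$
The second hexagon gives
\begin{align*}
\tau\,\sigma_{X,Y}&=\bigl([(\ev\ot\id_X)\,\sigma_{X,Y\ot D}]\ot\id_Y\bigr)(\id_{X\ot Y}\ot\coev),\\
\sigma_{X,Y}\,\tau&=(\ev\ot\id_{Y\ot X})\bigl(\id_Y\ot[\sigma_{X,D\ot Y}\,(\id_X\ot\coev)]\bigr).
\end{align*}
Since $\sigma$ is natural and $\sigma_{X,\uno}=\id_X$, the square brackets equal $\id_X\ot\ev$ and $\coev\ot\id_X$, respectively. By \eqref{zigzag}, both composites are identities.
\end{proof}

\end{document}
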